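# Curvature Statistics of Large Gravitational N-body Systems.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric approach to Hamiltonian chaos has produced two opposite statements about large self-gravitating systems. One is that the Ricci curvature of the Jacobi metric becomes almost always positive, the other that it becomes almost always negative. We determine its limiting distribution and show that both statements fail for point masses. The curvature has a Cauchy law, and for every regular isolated steady state the probability of a negative value tends to the same number,

$$p_{\rm iso}=\frac12+\frac1\pi\arctan\frac{\sqrt3+2\ln(2+\sqrt3)}{2\pi}\simeq0.6933 .$$

Positivity is recovered if and only if the softening length is much larger than $N^{-2/3}$ system radii. We then compute the fraction of time for which the curvature is negative along exact Newtonian orbits. In a Jeans-stable periodic box it tends to a constant $p_{\rm box}\simeq0.8150$, for durations up to $o(N^{1/4})$ dynamical times. Finally, we bound the growth that parametric resonance can produce in the Ricci-averaged deviation equation. In the box this contribution vanishes as $N\to\infty$.

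## Introduction

Miller [1] found that neighbouring solutions of the gravitational N-body problem separate exponentially. The e-folding time is a fraction of the dynamical time, and for point masses it does not increase with $N$ [2, 3]. Since the motion is a geodesic flow of the Jacobi metric, it is natural to look for the cause in the curvature.

Gurzadyan and Savvidy [4] and Kandrup [5] argued that negative curvatures prevail at large $N$. El-Zant [6] computed the Ricci curvature of Plummer spheres and concluded that it is ever more likely to be negative as $N$ grows. He also observed that its Hessian term is dominated by close encounters, and that enough softening changes its sign.

A second line of work follows Pettini [7] and Cerruti-Sola and Pettini [8], who attributed chaos to parametric resonance driven by a fluctuating curvature. In this setting Cipriani and Di Bari [9] estimated the dependence on $N$ of each term of the Ricci curvature. They concluded that it is positive for $N\gg1$, however the Newtonian singularity is treated, and that its fluctuations drive the instability. The use of the Jacobi metric for this purpose was later criticized in [10].

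These conclusions rest on order of magnitude estimates and on simulations. To our knowledge, no limit law for the curvature has been obtained. We derive one below, and it decides between them.

### Close pairs and stable laws.

The closest pair among $N$ stars has a separation of order

$$r_*=N^{-2/3}.$$

That pair alone contributes as much to the curvature as the whole mean field. The curvature of a point-mass system therefore does not self-average.

Several tools below are borrowed.

- Summing over close neighbours is the method of Holtsmark and Chandrasekhar [11].
- A random sum of dipolar terms has a Lorentzian distribution [12]. The two angular constants in (7) appear in Wesenberg and Mølmer [13].
- Poisson and stable limits for sums over pairs go back to [14, 15].
- Bounding an escape probability by an equilibrium flux is standard in the theory of metastability [16].

What is new is the law of the curvature, its universality, the softening threshold, and the results along the true motion.

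## Geometrodynamics of a star cluster.

### The Jacobi curvatures.

We take $N$ equal masses, with $G$ and the total mass equal to one, so that the dynamical time is of order one. After division by the stellar mass the energy is $W+U$, where

$$W=\frac12\sum_i|v_i|^2,\qquad U=\frac1N\sum_{i<j}\phi_\varepsilon(x_i-x_j),\qquad \phi_\varepsilon(x)=-\frac1{\sqrt{|x|^2+\varepsilon^2}} .$$

Point masses correspond to $\varepsilon=0$. The Jacobi metric is $(E-U)\,dq^2$, in dimension $n=3N$.

Let $e_1,e_2$ be Euclidean orthonormal vectors, and let subscripts denote derivatives along them. The usual formula for a conformally flat metric gives the sectional curvature $K$ of their plane:

$$2W^2K=U_{11}+U_{22}+\frac{3(U_1^2+U_2^2)-|\nabla U|^2}{2W}. \tag{1}$$

Take $e_1$ along the velocity $v\in\mathbb R^n$ and average over the $n-1$ normal directions. This gives the Ricci curvature per degree of freedom, $k_R$. As in [9] we use $\hat k=2W^2k_R$, which has the same sign and is a squared frequency:

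$$(n-1)\hat k=\Delta U+\frac{|\nabla U|^2}{W}+(n-2)\left[\frac{v\cdot\nabla^2U\,v-|\nabla U|^2}{2W}+\frac34\Big(\frac{v\cdot\nabla U}{W}\Big)^2\right]. \tag{2}$$

### The ensembles.

The stars are sampled independently from a probability density $f(x,v)$, in one of two settings.

- **Isolated systems.** The density is Lipschitz in $x$ and satisfies
$$f+|\nabla_xf|\le C(1+|x|)^{-7/2}e^{-c|v|^2}. \tag{H}$$
This covers the Plummer and King models. No symmetry is assumed.
- **The periodic box.** Positions are uniform on the unit torus, and velocities have density proportional to $e^{-\beta|v|^2/2}$. Only point masses are considered here. The potential $\phi_0$ is the periodic solution of $\Delta\phi_0=4\pi(\delta-1)$ with zero mean. It differs from $-1/|x|$ by a smooth function near the origin. Jeans stability means $\beta<\pi$.

We write

$$\rho=\int f\,dv,\quad J=\int vf\,dv,\quad \Pi=\int v\otimes v\,f\,dv,\quad \Phi=\phi_0*\rho,\quad s^2=\iint|v|^2f .$$

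We call $f$ *steady* if $\operatorname{div}J=0$ and $\operatorname{div}\Pi=-\rho\nabla\Phi$. Every stationary solution of the Vlasov–Poisson equation obeying (H) is steady.

Below, $r_{ij}$ is the distance between two stars and $w$ their relative velocity. Convergence in distribution is denoted by $\Rightarrow$, and $\mathcal C$ is a Cauchy variable with density $1/\pi(1+t^2)$.

## Statistics of the geometric indicators.

### Sums over pairs.

Let each star carry a mark $u$. This is its velocity, possibly supplemented by independent Gaussian variables, and $f(x,u)$ is the joint density. Let $M(u,u')=M(u',u)$ be a symmetric $3\times3$ matrix with polynomial entries. Define

$$S_N[M]=\frac1{N^2}\sum_{i<j}M(u_i,u_j):\nabla^2\phi_\varepsilon(x_i-x_j),\qquad m[M]=\frac12\iint M:\nabla^2\phi_0(x-x')\,ff' .$$

In $m$ the derivative is taken in the sense of distributions, so it includes the term $\frac{4\pi}3\delta\,I$. We also need the measure

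$$\Lambda[F]=\frac12\int F(u,u')\,f(x,u)f(x,u')\,dx\,du\,du'$$

and the function $\chi_a(R)=R^3(R^2+a^2)^{-3/2}$. This is the fraction of the mass $4\pi$ of $\Delta\phi_a$ lying within radius $R$. Given a Poisson process of points $(y,u,u')$ with intensity $dy\,d\Lambda$, put

$$X_a[M]=\lim_{R\to\infty}\Big(\sum_{|y|<R}M(u,u'):\nabla^2\phi_a(y)-\frac{4\pi}3\chi_a(R)\,\Lambda[\operatorname{tr}M]\Big). \tag{3}$$

**Lemma 1.** *Let $\varepsilon\to0$ and $\varepsilon/r_*\to a\in[0,\infty]$. If $a=\infty$, then $S_N[M]\to m[M]$ in probability. If $a<\infty$, then $S_N[M]\Rightarrow m[M]+X_a[M]$.*

*Let $h(e)=\operatorname{tr}M-3\,e\cdot Me$, and let $\langle\cdot\rangle$ be the average over unit vectors $e$. Then, in distribution,*

$$X_0[M]=\frac{4\pi}3\Big(-\Lambda\big[\operatorname{tr}M+\langle h\ln|h|\rangle\big]+\frac\pi2\Lambda\big[\langle|h|\rangle\big]\,\mathcal C\Big). \tag{4}$$

*The same limits hold when the stars are sampled from densities $f_N$ that obey (H) uniformly and converge pointwise to $f$.*

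*Proof.* **Distant pairs.** Let $S^{>\delta}$ be the contribution of the pairs with $r_{ij}>\delta$. Given one star $(x,u)$, a term of this sum has conditional mean

$$N^{-2}\int_{|y|>\delta}M:\nabla^2\phi_\varepsilon(y)\,f(x-y,u')\,dy\,du' .$$

For $|y|<1/4$ write $f(x-y,u')=f(x,u')+O(|y|e^{-c|u'|^2})$. The remainder gives an absolutely convergent integral, because $|\nabla^2\phi_\varepsilon|\le C|y|^{-3}$. In the main term, the spherical mean of $\nabla^2\phi_\varepsilon$ is $\frac13\Delta\phi_\varepsilon\,I$.

The conditional mean is thus bounded by $N^{-2}$ times a polynomial in $u$, uniformly in $\delta$ and $\varepsilon$. As $\delta,\varepsilon\to0$, dominated convergence and the variance formula for a sum over pairs give

$$\mathbb ES^{>\delta}=m[M]-\frac{4\pi}3\chi_\varepsilon(\delta)\Lambda[\operatorname{tr}M]+o(1),\qquad \operatorname{Var}S^{>\delta}\le\frac C{N^2(\delta+\varepsilon)^3}+\frac CN. \tag{5}$$

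The choice $\delta=0$ settles the case $a=\infty$.

**Close pairs.** Consider the points $((x_i-x_j)/r_*,u_i,u_j)$ with $r_{ij}\le Rr_*$, for fixed $R$. Since $N^2r_*^3=1$, their intensity converges to $dy\,d\Lambda$.

In a factorial moment, pairs without a common star are independent. A connected group of pairs involving $l\ge3$ stars contributes $O(N^lr_*^{3(l-1)})=O(N^{2-l})$. So all factorial moments converge to those of the Poisson process, and the process itself converges.

We have $N^{-2}\nabla^2\phi_\varepsilon(r_*y)=\nabla^2\phi_{\varepsilon/r_*}(y)$. Hence the sum over close pairs converges in distribution to the sum in (3).

Now use (5) with $\delta=Rr_*$. The mean of the remaining pairs supplies $m[M]$ and the subtracted term in (3), and their variance is $O(R^{-3})+o(1)$. The limit (3) exists because its increments are independent and centred, with total variance $O(R^{-3})$ beyond radius $R$. Let $N\to\infty$ and then $R\to\infty$.

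**The case $a=0$.** Here $M:\nabla^2\phi_0(re)=h(e)/r^3$. With $t=r^3$, the logarithm of the characteristic function of the sum in (3) is

$$\frac{4\pi}3\Lambda\Big[\Big\langle\int_0^{R^3}(e^{ikh/t}-1)\,dt\Big\rangle\Big].$$

For real $\alpha$,

$$\int_0^Y(e^{i\alpha/t}-1)\,dt=-\frac\pi2|\alpha|+i\alpha\Big(\ln\frac Y{|\alpha|}+{\rm const}\Big)+O(\alpha^2/Y).$$

The terms linear in $h$ drop out because $\langle h\rangle=0$. What remains is $-\frac\pi2|k|\langle|h|\rangle-ik\langle h\ln|h|\rangle$, which proves (4).

All estimates are uniform under (H), so they apply to $f_N$. In the box, the smooth part of $\phi_0$ contributes $o(1)$ to the sum over close pairs. ∎

**Lemma 2.** *Under the same assumptions, in probability,*

$$N^{-1}|\nabla U|^2\to\int\rho|\nabla\Phi|^2,\qquad N^{-1}v\cdot\nabla U\to\int J\cdot\nabla\Phi .$$

*Proof.* With probability $1-O(N^{-1/4})$ no pair is closer than $\delta=N^{-3/4}$. We may therefore set the pair force to zero below that distance.

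Given $x_i$, the vector $\nabla_iU$ is then a sum of independent terms. Its mean is $\nabla\Phi(x_i)+o(1)$, uniformly, and its variance is $O(1/N\delta)=o(1)$. Hence $N^{-1}\sum_i|\nabla_iU-\nabla\Phi(x_i)|^2\to0$ in probability. The law of large numbers completes the proof. ∎

### The sign of the Ricci curvature.

Put

$$M_R=\frac23I+\frac{w\otimes w}{s^2},\qquad b=\frac{4\pi}{3s^2}\Lambda[|w|^2]>0, \tag{6}$$

$$\gamma=\frac{2\pi}{3\sqrt3}\simeq1.2092,\qquad \kappa=\frac23\Big(1-\frac{\ln(2+\sqrt3)}{\sqrt3}\Big)\simeq0.1598 . \tag{7}$$

**Theorem 1.** *Let $f$ be an isolated steady state, and let $\varepsilon=\varepsilon_N\to0$.*

1. *If $\varepsilon N^{2/3}\to0$, in particular for point masses, then*
$$\hat k\Rightarrow b\,(\kappa-1+\gamma\,\mathcal C),\qquad \mathbb P(k_R<0)\to p_{\rm iso}.$$
2. *If $\varepsilon N^{2/3}\to a\in(0,\infty)$, then $\hat k\Rightarrow\frac{4\pi}3\int\rho^2+X_a[M_R]$. The probability $\mathbb P(k_R<0)$ has a limit strictly between $0$ and $1$.*
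3. *If $\varepsilon N^{2/3}\to\infty$, then $\hat k\to\frac{4\pi}3\int\rho^2>0$ in probability.*

*In the periodic box, $\hat k\Rightarrow\frac{4\pi}3(\kappa-2+\gamma\,\mathcal C)$ at every temperature, and*

$$\mathbb P(k_R<0)\to p_{\rm box}=\frac12+\frac1\pi\arctan\frac{2\sqrt3+\ln(2+\sqrt3)}{\pi}.$$

*Proof.* We have $\Delta U=2N\,S_N[I]$, $\ v\cdot\nabla^2U\,v=N\,S_N[w\otimes w]$ and $2W/N\to s^2$. Both pair sums are bounded in probability by Lemma 1. Equation (2) and Lemma 2 give

$$\hat k=S_N[M_R]-\frac1{s^2}\int\rho|\nabla\Phi|^2+\frac3{s^4}\Big(\int J\cdot\nabla\Phi\Big)^2+o(1) \tag{8}$$

in probability.

For an isolated system, $m[\frac23I]=\frac{4\pi}3\int\rho^2$ and

$$m[w\otimes w]=\int\Pi:\nabla^2\Phi-\int J\cdot\nabla(\phi_0*\operatorname{div}J).$$

In a steady state, integration by parts gives $m[w\otimes w]=\int\rho|\nabla\Phi|^2$ and $\int J\cdot\nabla\Phi=0$. So (8) reduces to

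$$\hat k=\frac{4\pi}3\int\rho^2+\big(S_N[M_R]-m[M_R]\big)+o(1). \tag{9}$$

Lemma 1 now yields statement 3 and the convergence in statement 2.

For $0<a<\infty$ the variable $X_a[M_R]$ is infinitely divisible. Its Lévy measure is infinite, so it has no atoms. It has jumps of both signs, as one sees by taking large $y$ parallel or perpendicular to $w$. Its support is therefore unbounded in both directions, which completes statement 2.

For $a=0$ we have $h=|w|^2s^{-2}(1-3\mu^2)$, where $\mu$ is the cosine of the angle between $e$ and $w$. Direct integration gives $\int_0^1|1-3\mu^2|\,d\mu=4/(3\sqrt3)$. Integration by parts gives

$$\int_0^1(1-3\mu^2)\ln|1-3\mu^2|\,d\mu=\frac23\Big(2\,{\rm p.v.}\!\int_0^1\frac{d\mu}{1-3\mu^2}-1\Big)=-\kappa .$$

Also $\frac{4\pi}3\Lambda[\operatorname{tr}M_R]=\frac{4\pi}3\int\rho^2+b$. By (4),

$$X_0[M_R]=-\frac{4\pi}3\int\rho^2+b\,(\kappa-1+\gamma\,\mathcal C).$$

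Insert this in (9). The limit is negative with probability $\frac12+\frac1\pi\arctan\frac{1-\kappa}\gamma=p_{\rm iso}$.

In the box, $\Phi=0$ and $m[M_R]=0$, while $\int\rho^2=1$ and $b=4\pi/3$. Equation (8) gives the stated law. ∎

Three consequences follow.

- **Universality.** The centre and the width of the Cauchy law are both proportional to $b$. The density profile, anisotropy and rotation therefore cancel from $p_{\rm iso}$.
- **Softening.** The positivity asserted in [9] holds exactly when $\varepsilon\gg N^{-2/3}$. In that regime the fluctuations of $\hat k$ vanish.
- **The missing term.** The estimates tabulated in [9] make $\ddot U/W$ smaller than the squared dynamical frequency by a factor $N$. For point masses the two are of the same order, and this term decides the sign.

Individual sectional curvatures behave in the same way.

**Corollary.** *For point masses, let $K$ be the curvature of the plane spanned by $v$ and an independent isotropic direction. Then $2W^2K$ converges to a Cauchy law of nonzero width. Neither sign has probability tending to one.*

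*Proof.* Represent the direction by a standard Gaussian vector $\xi\in\mathbb R^n$, and add $\xi_i$ to the marks. Its projection normal to $v$ is $\xi-\theta v$, where $\theta=O(N^{-1/2})$ in probability.

By Lemma 1, $N^{-1}\xi\cdot\nabla^2U\,v$ and $N^{-1}v\cdot\nabla^2U\,v$ are bounded in probability. By Lemma 2, $N^{-1}\xi\cdot\nabla U\to0$. So (1) equals a constant plus $S_N[M]+o(1)$, with

$$M=s^{-2}\,w\otimes w+\tfrac13(\xi_i-\xi_j)\otimes(\xi_i-\xi_j).$$

Almost surely this matrix has rank two, so $h\not\equiv0$ and the width in (4) is positive. ∎

## Curvature along the motion.

From now on $\varepsilon=0$, and the stars obey Newton's equations exactly. Let $F_-(T)$ be the fraction of $[0,T]$ during which $k_R<0$. This is the cumulative frequency studied in [9].

Theorem 1 does not determine $F_-$, because the flow does not preserve the independence of the stars. We first treat intervals that are short but contain many close encounters.

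### Short intervals.

**Theorem 2.** *Let $T\le N^{-3/5}$ and $TN^{2/3}\to\infty$. With probability tending to one, the motion is regular on $[0,T]$. Moreover, in probability, $F_-(T)\to p_{\rm iso}$ for an isolated steady state and $F_-(T)\to p_{\rm box}$ in the box.*

*Proof.* **Comparison with free flight.** Put $\ell=N^{-0.52}$ and $d=N^{-0.71}$. Consider the event on which:

- all initial speeds are at most $\ln N$;
- initially no ball of radius $\ell$ contains three stars;
- the straight paths $x_i+tv_i$ stay at mutual distances at least $d$ on $[0,T]$.

Its complement has probability at most $CNe^{-c\ln^2N}+CN^3\ell^6+CN^2(d^3+d^2T)$, which tends to zero.

Work on this event, and suppose that up to some time every star has stayed within $d/4$ of its straight path. Then all distances are at least $d/2$, and no ball of radius $\ell/2$ contains three stars. So for $k\ge2$ the $k$-th neighbour of any star is at distance at least $ck^{1/3}\ell$. Every acceleration is bounded by

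$$CN^{-1}\big(d^{-2}+N^{1/3}\ell^{-2}\big)\le CN^{0.42}.$$

The velocity errors are thus $O(N^{-0.18})$, and the position errors are $O(N^{-0.78})=o(d)$. The supposition therefore persists up to time $T$.

Fix $t\le T$, and let $\bar r_{ij}$ be the distances in free flight. Replacing the true state by the free one changes $S_N[w\otimes w]$ by at most

$$CN^{-0.07}(\ln N)^2\;N^{-2}\sum_{i<j}\bar r_{ij}^{-3}\,\mathbf 1_{\bar r_{ij}\ge d}.$$

The normalized sum has mean $O(\ln N)$. The vector $\nabla_iU$ changes by at most $CN^{-0.07}\,N^{-1}\sum_j\bar r_{ij}^{-2}\mathbf 1_{\bar r_{ij}\ge d}$, and this normalized sum has bounded mean square. Finally, $W/N$ changes by $o(1)$ and $\Delta U$ is constant. Hence $\hat k(t)$ differs from its free-flight value by $o(1)$ in probability.

**Decorrelation.** The free state at time $t$ is an independent sample from $f(x-tv,v)$. These densities obey (H) uniformly and converge to $f$, so Lemmas 1 and 2 apply to them.

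Take two times $t=\theta T$ and $t'=\theta'T$ with fixed $\theta\ne\theta'$. A pair that is within $Rr_*$ at both times must have $|w|\le2Rr_*/|t-t'|\to0$. The expected number of such pairs tends to zero. Groups of pairs with a common star remain negligible, by the same count as in Lemma 1.

The factorial moments therefore show that the close pairs at the two times converge to independent Poisson processes. Distant pairs are controlled at each time by (5). So $\hat k(t)$ and $\hat k(t')$ converge jointly to independent copies of the Cauchy variable in Theorem 1.

Let $p$ be the probability that this variable is negative. Integration over $\theta,\theta'\in[0,1]$ gives $\mathbb EF_-\to p$ and $\mathbb EF_-^2\to p^2$. ∎

### Many dynamical times: the periodic box.

**Theorem 3.** *Let $\beta<\pi$, $\ TN^{2/3}\to\infty$ and $T=o(N^{1/4})$. With probability tending to one, the motion in the box is regular on $[0,T]$. Moreover $F_-(T)\to p_{\rm box}$ in probability.*

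The Gibbs measure of attracting point masses has infinite mass. We will use it only inside a region where it is controlled, and show that the orbit stays in that region.

Let $\mu$ be the law of the initial sample, and put

$$r_1=N^{-9/10},\qquad r_0=N^{-5/4},\qquad L=\ln^2N,\qquad \psi(x)=\big(|x|^{-1}-r_1^{-1}\big)_+ .$$

The kernel $\phi^s=\phi_0+\psi-\int\psi$ has zero mean, is bounded by $C/r_1$, and has Lipschitz constant at most $C/r_1^2$. Set $V=N^{-1}\sum_{i<j}\phi^s(x_i-x_j)$. Conservation of energy and Liouville's theorem show that the measure

$$d\nu=\exp\Big(-\beta V+\frac\beta N\sum_{i<j}\psi(x_i-x_j)\Big)\,d\mu$$

is invariant, since its density is a constant multiple of $e^{-\beta(W+U)}$.

**Lemma 3.** *For each $\beta'<\pi$ and all large $N$, uniformly in the four given positions,*

$$\mu\big(|V|\ge t\mid x_1,\dots,x_4\big)\le Ce^{-\beta't},\qquad 0\le t\le L .$$

*Proof.* Fix a small $\theta>0$. We may assume that $t$ exceeds a constant depending on $\theta$.

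Pairs among the four given stars contribute $o(1)$ to $V$. Pairs containing one of them give a sum of independent centred terms, each $O(N^{-1/10})$, with total variance $O(1/N)$. By Bernstein's inequality this sum exceeds $\theta t$ in modulus with probability at most $2e^{-\pi t}$. It remains to prove the bound without conditioning.

The Fourier coefficients of $\phi_0$ are $-1/\pi|k|^2$. Let $\phi^K$ contain the modes $0<|k|\le K$, and put $\zeta=\phi^s-\phi^K$. The norm $\sigma=\|\zeta\|_2$ is as small as we please when $K$ and $N$ are large.

We use the inequality of Giné, Latała and Zinn [17] for a bounded symmetric kernel that is centred in each variable. Bounding the operator norm by the $L^2$ norm, it states

$$\mu\Big(\Big|\frac1N\sum_{i<j}\zeta(x_i-x_j)\Big|\ge z\Big)\le C_0\exp\Big(-\frac1{C_0}\min\Big\{\frac{z^2}{\sigma^2},\ \frac z\sigma,\ \Big(\frac{z\sqrt N}\sigma\Big)^{2/3},\ \Big(\frac{zN}{\|\zeta\|_\infty}\Big)^{1/2}\Big\}\Big),$$

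with $C_0$ universal. Here $\|\zeta\|_\infty/N=O(N^{-1/10})$. For $z=\theta t$ and small enough $\sigma$, the right side is at most $C_0e^{-\pi t}$.

The contribution of $\phi^K$ to $V$ is

$$-\frac1{2\pi}\sum_{0<|k|\le K}\frac{|\rho_k|^2-1}{|k|^2},\qquad \rho_k=N^{-1/2}\sum_je^{2\pi ik\cdot x_j}.$$

It lies between $-|Z|^2/2\pi$ and a constant, where $|Z|^2=\sum_k|\rho_k|^2$. The real vector $Z$ is a normalized sum of bounded independent centred vectors, of fixed dimension and with identity covariance. Bernstein's inequality on a finite net of directions gives $\mu(|Z|^2\ge2\pi t)\le Ce^{-(1-\theta)\pi t}$ for $t\le L$. Combine these bounds and take $\theta$ small. ∎

In particular, for $1\le q<\pi/\beta$,

$$\mathbb E_\mu\big[e^{-q\beta V}\mathbf 1_{|V|<L}\mid x_1,\dots,x_4\big]\le C. \tag{10}$$

We now define the region. Label pairs by $\alpha$, and let $e_\alpha=\frac14|w_\alpha|^2-1/Nr_\alpha$ be the energy of a pair. Put $\vartheta(r)=\min\{1,(2-r/r_1)_+\}$ and

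$$\Theta=(|V|-L+1)_++\sum_{\alpha\ne\alpha'}\vartheta(r_\alpha)\vartheta(r_{\alpha'})+\sum_\alpha(-2e_\alpha-1)_++\sum_\alpha(2-r_\alpha/r_0)_+ . \tag{11}$$

Let $\Omega=\{\Theta<1\}$. In $\Omega$ we have $|V|<L$, at most one pair is within $r_1$, every $e_\alpha$ exceeds $-1$, and every distance exceeds $r_0$. The motion is regular until its exit time $t_\Omega$.

**Lemma 4.** *The derivative of $\Theta$ along the flow satisfies $\int_\Omega|\dot\Theta|\,d\nu\le CN^{-1/4}$.*

*Proof.* In $\Omega$ at most one pair has $\psi\neq0$. For that pair, the product of $e^{\beta\psi/N}$ and the Maxwellian factor $e^{-\beta|w|^2/4}$ is at most $e^{-\beta e_\alpha}$. Since $d^3w\propto|w|\,de_\alpha$,

$$\int_{e_\alpha>-1}(1+|w|)\,e^{-\beta e_\alpha}\,d^3w\le C\Big(1+\frac1{Nr_\alpha}\Big)\le CN^{1/4}.$$

Integrate over the velocities first, and then use (10). For every $i$ and every function $G\ge0$ of at most four positions, we obtain

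$$\int_\Omega G\,(1+|v_i|)\,d\nu\le CN^{1/4}\,\mathbb E_\mu G. \tag{12}$$

We treat the four terms of (11) in turn.

- *First term.* Its derivative is at most $N^C\sum_i|v_i|$ and vanishes unless $|V|\ge L-1$. Lemma 3 with $\beta<\beta'<\pi$ bounds its integral by $N^{C}e^{-(\beta'-\beta)L}$. This is smaller than any power of $N$.
- *Second term.* Its derivative is at most $C\sum_{\alpha\ne\alpha'}r_1^{-1}|w_\alpha|\mathbf 1_{r_\alpha,r_{\alpha'}\le2r_1}$. By (12) its integral is $O(N^{1/4}N^4r_1^5)=O(N^{-1/4})$.
- *Third term.* It involves only pairs $\alpha=(i,j)$ with $r_\alpha\le2/N$. Their Newtonian attraction cancels from $\dot e_\alpha$, so $|\dot e_\alpha|\le C|w_\alpha|N^{-1}\big(1+\sum_{l\ne i,j}(r_{il}^{-2}+r_{jl}^{-2})\big)$. By (12) the integral is $O(N^{1/4}N^2N^{-3})$.
- *Fourth term.* Its derivative is at most $\sum_\alpha r_0^{-1}|w_\alpha|\mathbf 1_{r_\alpha\le2r_0}$. By (12) its integral is $O(N^{1/4}N^2r_0^2)=O(N^{-1/4})$. ∎

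*Proof of Theorem 3.* Fix $A$, and let $\mathcal G$ be the set of initial states with $|V|\le A$ and all distances above $2r_1$. The variance of $V$ is bounded, so

$$\mu(\mathcal G^c)\le CA^{-2}+CN^2r_1^3=CA^{-2}+o(1).$$

On $\mathcal G$ we have $\Theta=0$ for large $N$, and $d\mu\le e^{\beta A}d\nu$. Write $z(t)$ for the state at time $t$. Invariance of $\nu$ gives, for every $H\ge0$,

$$\mathbb E_\mu\big[H(z(t));\ \mathcal G,\ t_\Omega>t\big]\le e^{\beta A}\int_\Omega H\,d\nu. \tag{13}$$

An orbit leaving $\Omega$ must raise $\Theta$ from $0$ to $1$. Applying (13) to $|\dot\Theta|$ and integrating in time, we find

$$\mu(\mathcal G,\ t_\Omega\le T)\le Ce^{\beta A}\,TN^{-1/4}\to0. \tag{14}$$

Next, let $B$ be any measurable set of states. Split $B\cap\Omega$ according to whether some pair is within $r_1$. Hölder's inequality with (10), and (12) for the other part, give for some $q>1$

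$$\nu(B\cap\Omega)\le C\mu(B)^{1-1/q}+CN^{1/4}N^2r_1^3. \tag{15}$$

The last term tends to zero.

Divide $[0,T]$ into equal intervals of length $\tau=T/\lceil TN^{3/5}\rceil$. This length satisfies the hypotheses of Theorem 2. Fix $\delta>0$, and let $B$ consist of the states whose orbit is singular on $[0,\tau]$ or has $|F_-(\tau)-p_{\rm box}|>\delta$. Theorem 2 gives $\mu(B)\to0$.

Now $F_-(T)$ is the average of the frequencies over these intervals. Apply (13) and (15) at the start of each one to obtain

$$\mathbb E_\mu\big[\,|F_-(T)-p_{\rm box}|;\ \mathcal G,\ t_\Omega>T\big]\le\delta+o(1).$$

Use (14), and let $\delta\to0$ and $A\to\infty$. ∎

## Sources of geodesic instability.

### Parametric resonance in the averaged equation.

For point masses the curvature does fluctuate strongly. It remains to ask whether these fluctuations make the averaged deviation equation $z''+k_Rz=0$ unstable, as proposed in [8, 9].

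Pass to Newtonian time and put $z=W^{1/2}Y$. The result is Hill's equation $\ddot Y+QY=0$, with $Q=\hat k+\frac12\dot\eta-\frac14\eta^2$ and $\eta=\dot W/W$. Write $g=|\nabla U|^2/W$. Since $\ddot U=v\cdot\nabla^2U\,v-|\nabla U|^2=-\ddot W$, equation (2) becomes

$$(n-1)\hat k=\Delta U+g+(n-2)\big(\tfrac14\eta^2-\tfrac12\dot\eta\big). \tag{16}$$

For an isolated system $\Delta U=0$. The time average of $\hat k$ is then positive, up to an endpoint term. A positive average is thus compatible with the mostly negative values found above.

From (16),

$$Q=-\omega_0^2+\frac{g-\frac14\eta^2+\frac12\dot\eta}{n-1},\qquad \omega_0^2=-\frac{\Delta U}{n-1}.$$

Here $\omega_0=0$ for an isolated system. In the box, $\omega_0^2=4\pi(N-1)/(3N-1)$. This constant comes from the neutralizing background and is the same for all orbits.

**Theorem 4.** *Consider any regular point-mass orbit with $W>0$ on $[0,T]$. Let $\bar g$ be the time average of $g$, and put*

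$$\omega_1=\Big(\frac{\bar g}{3N-1}\Big)^{1/2},\qquad D=(\omega_0+\omega_1)|Y|+\Big|\dot Y+\frac{\eta Y}{2(n-1)}\Big| .$$

*Every solution of Hill's equation satisfies*

$$D(T)\le D(0)\,e^{(\omega_0+3\omega_1)T}.$$

*Under the hypotheses of Theorem 3, $\omega_1=O(N^{-1/4})$ in probability.*

*Proof.* Put $\theta=\eta/(2(n-1))$ and $P=\dot Y+\theta Y$. Then

$$\dot Y=P-\theta Y,\qquad \dot P=(\omega_0^2-\lambda)Y+\theta P,\qquad \lambda=\frac{g-\frac14\eta^2}{n-1}+\theta^2 .$$

The Cauchy–Schwarz inequality gives $\eta^2\le2g$. Hence $0\le\lambda\le g/(n-1)$ and $\theta^2\le g/(n-1)$. With $\omega=\omega_0+\omega_1$, it follows that

$$\dot D\le\big(\omega+|\theta|+\lambda/\omega\big)D$$

almost everywhere. The time averages of $|\theta|$ and $\lambda/\omega$ are each at most $\omega_1$. This proves the first claim.

In the box, (12) gives

$$\int_\Omega|\nabla U|^2\,d\nu\le CN^{1/4}\big(N+r_0^{-1}\big)\le CN^{3/2}.$$

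On $\mathcal G\cap\{t_\Omega>T\}$, conservation of energy gives $W(t)\ge W(0)-L-A-1$. Also $W(0)\ge cN$ with probability tending to one. By (13), (14) and Markov's inequality, $\bar g=O(N^{1/2})$ in probability. ∎

In the box, then, all the curvature fluctuations together add at most $O(N^{-1/4})$ to the growth rate. For an isolated system, a rate independent of $N$ would require $\bar g$ to be at least of order $N$. By Lemma 2, the typical value of $g$ in the sampled ensemble is of order one.

### Comparison with published numerical results.

No simulations were made for this work, but two comparisons with [6] are possible.

El-Zant removed the contribution of close pairs and estimated the instability time as $(-\hat k)^{-1/2}$. Suppose that pairs closer than $\delta$ are deleted, with $r_*\ll\delta\ll1$. Equations (5) and (9) then give $\hat k\to-b$. For isotropic velocities the Jeans equation gives $b=s^{-2}\int\rho|\nabla\Phi|^2$.

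A Plummer sphere in his units has scale radius $3\pi/16$, $\ s^2=\frac12$, and crossing time $2\sqrt2$. Therefore

$$b=\frac{16}{105}\Big(\frac{16}{3\pi}\Big)^4\simeq1.266,\qquad b^{-1/2}\simeq0.314\ \text{crossing times}.$$

His Table 1 lists $0.29$ to $0.31$ for $2000\le N\le15000$.

His Table 2 lists six realizations without a cutoff, all with negative curvature. Six negative signs have probability $p_{\rm iso}^6\simeq0.11$. However, the Hessian terms in that table scatter much less than Theorem 1 predicts for independent samples. We cannot account for this from the published information. A larger ensemble would be the direct test.

## Conclusion.

The sign of the Jacobi curvature of a large stellar system depends on whether the softening length is above or below the closest-pair distance $N^{-2/3}$. The limits are collected in the table.

| System | Limit of $\hat k$ | Limit of $\mathbb P(k_R<0)$ |
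|---|---|---|
| Isolated, steady, $\varepsilon\gg N^{-2/3}$ | $\frac{4\pi}3\int\rho^2$ | $0$ |
| Isolated, steady, $\varepsilon=aN^{-2/3}$ | $\frac{4\pi}3\int\rho^2+X_a[M_R]$ | strictly between $0$ and $1$ |
| Isolated, steady, $\varepsilon\ll N^{-2/3}$ or $\varepsilon=0$ | $b(\kappa-1+\gamma\mathcal C)$ | $0.6933$ |
| The same, pairs closer than $\delta$ deleted, $r_*\ll\delta\ll1$ | $-b$ | $1$ |
| Periodic box, point masses | $\frac{4\pi}3(\kappa-2+\gamma\mathcal C)$ | $0.8150$ |

The first row is the behaviour described by Cipriani and Di Bari, and the fourth is the one measured by El-Zant. Newtonian point masses follow neither.

Two questions are not settled here. For isolated clusters, we have proved the frequency law along the orbit only up to time $N^{-3/5}$. The recent mean-field theorem of He and Lin [18] controls typical trajectories to accuracy $N^{-1/2+o(1)}$, which does not resolve the scale $N^{-2/3}$. Also, Theorem 4 concerns the averaged equation only. It does not bound the Lyapunov exponents of the full tangent dynamics.
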